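\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\MA}{\mathbf{MA}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\PFA}{\mathbf{PFA}}

\title{Borel Whitehead Groups\\ when the Continuum is $\aleph_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the definable form of Whitehead's problem. All groups are
abelian. A group $G$ is a {\em Whitehead group} if every epimorphism onto $G$
with kernel $\Z$ splits. It is {\em $\kappa$-free} if all its subgroups of size
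less than $\kappa$ are free. By [Sh1], $\MA+\neg\CH$ yields Whitehead groups
which are not free. D.~Marker asked (see [Sh2]):
\begin{quote}
Is every Borel Whitehead group free?
\end{quote}

Two results on this question are known, both due to Shelah. In [Sh2] he proved
that Borel Whitehead groups are $\aleph_2$-free, so the answer is positive under
$\CH$. In [Sh3, \S5] he proved that a negative answer is consistent. The groups
used there are built from all $n$-tuples of branches of the binary tree and are
$\aleph_n$-free. Martin's Axiom makes such groups Whitehead for $n\geq 3$, but
then they are free unless $\cc\geq\aleph_3$. As far as we know, this has left
open the case $\cc=\aleph_2$, and with it the answer under the Proper Forcing
Axiom. It has also left open whether Borel Whitehead groups are always
$\aleph_3$-free.

We show that $\PFA$ implies a negative answer to Marker's question, and that a
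negative answer with $\cc=\aleph_2$ needs no large cardinals. In particular the
theorem of [Sh2] is best possible. Our groups are $\sigma$-compact subgroups of
$(\R,+)$.

The method comes from the ccc Souslin forcing without the Knaster property
constructed by Judah, Ros\l anowski and Shelah in [JRS, \S2]. There a real carries
a countable list of reals and a distinguished last one, so that a Borel relation
can follow an $\omega_1$-sequence through its initial segments. Since the lists
are countable, the Borel object has a weak property (ccc). A forcing with finite
conditions then supplies an uncountable configuration which rules out the strong
property (Knaster). For us the weak property is being Whitehead and the strong
one is being free.

Section 2 gives a combinatorial criterion for a group to be Whitehead under
$\MA$. In section 3 we introduce narrow sets, show that their groups meet this
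criterion, and describe a configuration which prevents freeness. In section 4
such a configuration is added by a ccc forcing. This gives a non-free
$\sigma$-compact Whitehead group in a model of $\MA+\cc=\aleph_2$. The last
section obtains such a group from $\PFA$.

As in [JRS], the larger of two forcing conditions is the stronger one. ``Almost
all'' means all but finitely many. For distinct binary sequences $\rho,\rho'$ of
the same length, $\Delta(\rho,\rho')$ is the first place where they differ. We
fix $\chi=\beth_\omega^+$.

\section{On uniformization}

We first attach a group to a family of finite sets and find conditions under
which it is Whitehead. The arguments of this section adapt known ones (see [Sh1]
and [EM]), but we give them in full.

A {\em system} $\cS$ consists of a set $R$ and nonempty finite sets $L(r,n)$
(for $r\in R$, $n\in\omega$), disjoint from $R$, such that
\begin{itemize}
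\item if $n\neq n'$ then $L(r,n)\cap L(r',n')=\emptyset$ for all $r,r'$,
\item if $r\neq r'$ then $L(r,n)\cap L(r',n)=\emptyset$ for almost all $n$.
\end{itemize}
Put $Y_n=\bigcup_{r\in R}L(r,n)$ and $Y=\bigcup_n Y_n$. In the rational vector
space with basis $R\cup Y$ define $z_{r,n}$ by
\begin{equation}\label{rel}
z_{r,0}=r,\qquad 2z_{r,n+1}=z_{r,n}+\sum_{y\in L(r,n)}y .
\end{equation}
Let $G(\cS)$ be the group generated by $Y$ and all the $z_{r,n}$.

We say that $\cS$ {\em has uniformization} if for every $c:R\times\omega\to\Z$
there is $f:Y\to\Z$ such that, for each $r\in R$, the equation
\[E(r,n):\qquad \sum_{y\in L(r,n)}f(y)=c(r,n)\]
holds for almost all $n$.

\begin{lemma}\label{white}
If $\cS$ has uniformization then $G(\cS)$ is a Whitehead group.
\end{lemma}

\begin{proof}
Let $\pi:H\to G(\cS)$ be an epimorphism with kernel $\Z$. Choose preimages
$\tilde y$, $\tilde z_{r,n}$ of the generators and put
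\[c(r,n)=2\tilde z_{r,n+1}-\tilde z_{r,n}-\sum_{y\in L(r,n)}\tilde y\in\Z.\]
Let $f$ satisfy $E(r,n)$ for $n\geq n_r$, and replace each $\tilde y$ by
$\tilde y+f(y)$. Now the preimages satisfy the recursion (\ref{rel}) for
$n\geq n_r$. Redefine $\tilde z_{r,n}$ for $n=n_r-1,\ldots,0$ so that they
satisfy it for all $n$; they remain preimages.

The group $G(\cS)$ is the increasing union of the free groups with bases
$Y\cup\{z_{r,m}:r\in R\}$, $m\in\omega$. On each of them our preimages define a
homomorphism into $H$. These homomorphisms cohere, and their union is a right
inverse of $\pi$.
\end{proof}

Call a system {\em sparse} if for each countable set $Z$ there are only countably
many $r\in R$ such that $L(r,n)\subseteq Z$ for infinitely many $n$. Sparseness
is preserved when $R$ is replaced by a subset.

\begin{lemma}\label{small}
Assume $\MA$. Every sparse system with $|R|<\cc$ has uniformization.
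\end{lemma}

\begin{proof}
Given $c$, let $\p$ consist of the triples $(m,s,f)$ where $m\in\omega$,
$s\subseteq R$ is finite, $f$ is a finite partial function from
$\bigcup_{n<m}Y_n$ to $\Z$, and for each $n\geq m$ the sets $L(r,n)$, $r\in s$,
are pairwise disjoint. Put $(m,s,f)\leq(m',s',f')$ if $m\leq m'$,
$s\subseteq s'$, $f\subseteq f'$, and for $r\in s$ and $m\leq n<m'$ the function
$f'$ is defined on $L(r,n)$ and satisfies $E(r,n)$.

By the disjointness, we can increase $m$ at will without changing $s$. Once $m$
is large enough, any given $r$ can be added to $s$. So the sets
$\{(m,s,f):r\in s,\ m\geq k\}$ are dense. A filter meeting all of them gives the
required function (put $0$ where it is undefined). It remains to show that $\p$
is ccc.

Let $p_\xi=(m_\xi,s_\xi,f_\xi)$ for $\xi<\omega_1$. We may assume that the
$s_\xi$ form a $\Delta$-system with root $s$. Write
\[Z_\xi=\bigcup\{L(r,n):r\in s_\zeta,\ \zeta<\xi,\ n\in\omega\}.\]
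The sets $s_\xi\setminus s$ are disjoint. So by sparseness we can pass,
recursively, to a subsequence in which every $r\in s_\xi\setminus s$ satisfies
$L(r,n)\not\subseteq Z_\xi$ for almost all $n$. Extend each $p_\xi$, keeping
$s_\xi$, so that this holds for all $n\geq m_\xi$. Now find $\zeta<\xi$ such that
$m_\zeta=m_\xi=m$ and $f_\zeta\cup f_\xi$ is a function.

Take $m'\geq m$ such that the sets $L(r,n)$, $r\in s_\zeta\cup s_\xi$, are
disjoint for $n\geq m'$. For $m\leq n<m'$ first solve the equations $E(r,n)$ with
$r\in s_\zeta$, which have disjoint sets of unknowns. Each equation with
$r\in s_\xi\setminus s$ has an unknown outside $Z_\xi$. That unknown occurs in
none of the other equations, so these can be solved as well. We get a condition
$(m',s_\zeta\cup s_\xi,f')$ above $p_\zeta$ and $p_\xi$.
\end{proof}

Suppose $\cS\in M\prec H(\chi)$. Let $\cS/M$ consist of the set $R\setminus M$
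and the sets $L(r,n)\setminus M$ for $r\in R\setminus M$. We call $\cS$ {\em
tame} if, for every such $M$, all the sets $L(r,n)\setminus M$ of $\cS/M$ are
nonempty and the system $\cS/M$ is sparse.

\begin{lemma}\label{tame}
Assume $\MA$. Every tame system with $|R|\leq\cc$ has uniformization.
\end{lemma}

\begin{proof}
Cover $R$ by an increasing continuous chain $\langle M_\xi:\xi<\cc\rangle$ of
elementary submodels of $H(\chi)$ of size less than $\cc$, with $M_0$ countable
and $\cS\in M_0$. If $r\in R\cap M_\xi$ then $L(r,n)\subseteq M_\xi$. Given $c$,
we define $f$ on $Y\cap M_\xi$ by recursion so that it works for all
$r\in R\cap M_\xi$.

For $\xi=0$ use Lemma~\ref{small}, since countable systems are sparse. At limits
take unions. To pass from $\xi$ to $\xi+1$, apply Lemma~\ref{small} to the
restriction of $\cS/M_\xi$ to $R\cap M_{\xi+1}\setminus M_\xi$ and the function
\[c'(r,n)=c(r,n)-\sum_{y\in L(r,n)\cap M_\xi}f(y).\]
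This defines $f$ on a subset of $M_{\xi+1}\setminus M_\xi$. Give the other new
elements of $Y$ the value $0$.
\end{proof}

\section{On narrow sets}

We now describe our groups. Let $\Gamma=(2^\omega)^\omega$. For $x\in\Gamma$ we
call $x(0)$ the {\em head} of $x$ and $\ell(x)=\{x(i):i\geq1\}$ the {\em list} of
$x$. This is a compact version of the space $\Gamma$ of [JRS]. Put
$x\|n=\langle x(i)\rest n:i<n\rangle$.

Say that $x,y\in\Gamma$ are {\em comparable} if their heads differ and the head
of one is on the list of the other. In this case let $d(x,y)$ be the least $d$
such that
\[x(0)\rest d\neq y(0)\rest d\quad\mbox{and}\quad
(\exists i\in[1,d])\big(x(0)=y(i)\mbox{ or }y(0)=x(i)\big).\]
Otherwise let $d(x,y)=\infty$. For each $d\in\omega$ the set
$\{(x,y):d(x,y)\leq d\}$ is closed.

A set $B\subseteq 2^\omega\times\Gamma$ is {\em narrow} if
\begin{quote}
$d(x,y)\leq\Delta(\rho,\rho')$ whenever $\rho\neq\rho'$, $x\neq y$ and
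$\{\rho,\rho'\}\times\{x,y\}\subseteq B$.
\end{quote}
Write $B^\rho=\{x:(\rho,x)\in B\}$. If $B$ is narrow and $\rho\neq\rho'$, then
the elements of $B^\rho\cap B^{\rho'}$ are pairwise comparable and there are at
most $2^{\Delta(\rho,\rho')}$ of them.

For any $B\subseteq 2^\omega\times\Gamma$ let $\cS_B$ have $R=B$ and
$L(r,n)=\{a_n(r),b_n(r)\}$, where for $r=(\rho,x)$
\[a_n(r)=(0,n,\rho\rest n,x),\qquad
b_n(r)=(1,n,\rho,x\|n,\langle x(1),\ldots,x(n)\rangle).\]
If $r\neq r'$ then $a_n(r)\neq a_n(r')$ and $b_n(r)\neq b_n(r')$ for large $n$,
so $\cS_B$ is a system. Put $G_B=G(\cS_B)$. If $B'\subseteq B$ then $G_{B'}$ is a
subgroup of $G_B$. The device of truncating one coordinate at a time is taken
from [Sh3]. What we add to it are the lists and the restriction to a narrow set.

\begin{lemma}\label{real}
If $B$ is compact then $G_B$ is isomorphic to a $\sigma$-compact subgroup of
$\R$.
\end{lemma}

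\begin{proof}
In their natural topologies $B$, $a_n[B]$ and $b_n[B]$ are compact, metrizable
and zero-dimensional, and the maps $a_n,b_n$ are continuous. There is a Cantor
set in $\R$ which is linearly independent over the rationals (see [Ke, 19.2]).
Embed our countably many spaces into disjoint parts of it. This embedding extends
to an injective linear map. The image of $z_{r,n}$ depends continuously on $r$.
Hence the image of $G_B$ is generated by a $\sigma$-compact set, and so it is
$\sigma$-compact.
\end{proof}

\begin{lemma}\label{narrow}
If $B$ is narrow then $\cS_B$ is tame.
\end{lemma}

\begin{proof}
Let $\cS_B\in M\prec H(\chi)$ and $r=(\rho,x)\in B\setminus M$. If $x\notin M$
then no $a_n(r)$ is in $M$. If $\rho\notin M$ then no $b_n(r)$ is in $M$. So the
sets $L(r,n)\setminus M$ are nonempty.

Let $Z\subseteq Y$ be countable. Let $C$ be the countable set of all members of
$2^\omega$ and of $\Gamma$ which occur as entries of members of $Z$. Call
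$r=(\rho,x)\in B\setminus M$ {\em bad} if $L(r,n)\setminus M\subseteq Z$ for
infinitely many $n$. For a bad pair, $x\notin M$ implies $x\in C$, and
$\rho\notin M$ implies $\rho\in C$ and $\ell(x)\subseteq C$. We show that there
are countably many bad pairs of each of the three possible kinds.

{\sc Case 1:} $\rho\notin M$ and $x\notin M$. Then $r\in C\times C$.

{\sc Case 2:} $\rho\in M$ and $x\notin M$. Then $x\in C$, and $x$ determines
$\rho$. Indeed, for distinct $\rho,\rho'\in M$ the finite set
$B^\rho\cap B^{\rho'}$ is included in $M$, so it does not contain $x$.

{\sc Case 3:} $\rho\notin M$ and $x\in M$. Then $\rho\in C$; fix it. Suppose that
$(\rho,x)$ and $(\rho,y)$ are bad, where $x,y\in M$ are distinct. The set
$\{\rho':x,y\in B^{\rho'}\}$ belongs to $M$ and has an element outside $M$, so it
has at least two elements. Hence $x$ and $y$ are comparable. Thus their heads
differ, and one of the heads is in $\ell(x)\cup\ell(y)\subseteq C$. Consequently
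the $x\in M$ for which $(\rho,x)$ is bad have distinct heads, and at most one of
these heads is outside $C$.
\end{proof}

Lemmas \ref{white}, \ref{tame}, \ref{real} and \ref{narrow} now yield

\begin{theorem}\label{W}
Assume $\MA$. If $B$ is compact and narrow then $G_B$ is a Whitehead group
isomorphic to a $\sigma$-compact subgroup of $\R$. \qed
\end{theorem}

We turn to the obstruction to freeness. A {\em tower} is a sequence
$\langle x_\alpha:\alpha<\omega_1\rangle$ of distinct elements of $\Gamma$ whose
lists increase with $\alpha$ and satisfy
$\ell(x_\delta)=\bigcup_{\alpha<\delta}\ell(x_\alpha)$ for limit $\delta$.

\begin{lemma}\label{notfree}
Let $B_k\subseteq 2^\omega\times\Gamma$ for $k\in\omega$. Suppose that every
element of $H(\chi)$ belongs to some $M\prec H(\chi)$ with the following
property:
\begin{quote}
there are $\rho\in2^\omega\setminus M$ and a tower
$\langle x_\alpha:\alpha<\omega_1\rangle$ such that $x_\alpha\in M$ and
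$(\rho,x_\alpha)\in\bigcup_kB_k$ for all $\alpha$.
\end{quote}
Then some $G_{B_k}$ is not free.
\end{lemma}

\begin{proof}
Suppose that $F_k$ is a basis of $G_{B_k}$ for each $k$. Take $M$, $\rho$ and a
tower as above, with $\langle B_k,F_k:k\in\omega\rangle\in M$. Let
$N\prec H(\chi)$ be countable and contain this sequence, $\rho$ and the tower.
Put $\delta=N\cap\omega_1$. Then $x_\delta\notin N$ and
$\ell(x_\delta)\subseteq N$. Let $r=(\rho,x_\delta)$, take $k$ with $r\in B_k$,
and write $G=G_{B_k}$. We have
\[r\notin M\cup N,\qquad a_n(r)\in M,\qquad b_n(r)\in N\qquad(n\in\omega).\]

The subgroup $K=(G\cap M)+(G\cap N)$ is generated by $F_k\cap(M\cup N)$, so $G/K$
is free. By (\ref{rel}), $r\equiv 2^nz_{r,n}$ modulo $K$ for every $n$. Hence
$r\in K$. On the other hand, each element of $K$ is a rational combination of
members of $(B_k\cup Y)\cap(M\cup N)$, so its coefficient at $r$ is $0$. This is
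a contradiction.
\end{proof}

\section{A ccc example}

Our next task is to force narrow sets whose sections cover prescribed towers. As
in [JRS, \S2], a condition assigns distinct finite sequences of one length to
finitely many indices, and two similar conditions are amalgamated by separating
equal sequences further up. Generic $F_\sigma$ sets with restricted finite
patterns appear in [Sh4]. The use of countable intersections in the proof of the
ccc goes back to [Ba].

Let $\bar X=\langle X_\xi:\xi\in I\rangle$ be a family of subsets of $\Gamma$
such that each $X_\xi$ consists of pairwise comparable elements and
$X_\xi\cap X_{\xi'}$ is countable for $\xi\neq\xi'$. A condition
$p\in\Q(\bar X)$ consists of the following data.
\begin{description}
\item[$(\alpha)$] A number $n\in\omega$, a finite set $u\subseteq I$, and
distinct sequences $\sigma_\xi\in2^n$ for $\xi\in u$.
\item[$(\beta)$] A finite partial function $c$ from
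$\{(\xi,x):\xi\in u,\ x\in X_\xi\}$ to $n$. We write $v$ for the set of those $x$
which occur in $\dom(c)$, and require the $x\|n$, $x\in v$, to be distinct.
\end{description}
We also require:
\begin{description}
\item[$(\gamma)$] if $\xi\neq\xi'$, $x\neq y$ and $c$ is defined and constant on
$\{\xi,\xi'\}\times\{x,y\}$, then $d(x,y)\leq\Delta(\sigma_\xi,\sigma_{\xi'})$.
\end{description}
The {\em shadow} of $p$ is the finite set
\[\sh(p)=\{(\sigma_\xi,\,x\|n,\,c(\xi,x)):(\xi,x)\in\dom(c)\}.\]
We put $p\leq q$ if $n^p\leq n^q$, $u^p\subseteq u^q$, $c^p\subseteq c^q$,
$\sigma^p_\xi\subseteq\sigma^q_\xi$ for $\xi\in u^p$, and
\begin{description}
\item[$(\delta)$] if $c^q(\xi,x)=k<n^p$ then
$(\sigma^q_\xi\rest n^p,\,x\|n^p,\,k)\in\sh(p)$.
\end{description}

The sets $\{p:\xi\in u^p,\ n^p\geq m\}$ and $\{p:(\xi,x)\in\dom(c^p)\}$ are dense
for all $\xi\in I$, $m\in\omega$ and $x\in X_\xi$. To see this, extend the
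sequences of a given $p$ by many zeros. If $\xi$ is new, give it the constant
sequence $1$. If $(\xi,x)$ is new, give it the unused value $n^p$.

Call a filter {\em full} if it meets all these sets. A full filter determines
distinct reals $\rho_\xi=\bigcup_p\sigma^p_\xi$ and a function $c=\bigcup_pc^p$,
defined at all $(\xi,x)$ with $x\in X_\xi$. Put
\[B'_k=\{(\rho_\xi,x):c(\xi,x)=k\},\]
and let $B_k$ be the closure of $B'_k$.

\begin{lemma}\label{closure}
For every full filter the compact sets $B_k$ are narrow.
\end{lemma}

\begin{proof}
Suppose that $\{\rho,\rho'\}\times\{x,y\}\subseteq B_k$, $\rho\neq\rho'$ and
$x\neq y$. Let $d=\Delta(\rho,\rho')$. Take $p$ in the filter such that
$n=n^p>\max(k,d)$ and $x\|n\neq y\|n$. Each of the four corners agrees up to level
$n$ with a point of $B'_k$. So by $(\delta)$ the four triples
\[(\rho\rest n,x\|n,k),\quad(\rho\rest n,y\|n,k),\quad
(\rho'\rest n,x\|n,k),\quad(\rho'\rest n,y\|n,k)\]
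are in $\sh(p)$. By the distinctness in $(\alpha)$ and $(\beta)$, they come from
a single rectangle $\{\xi,\xi'\}\times\{x',y'\}$ on which $c^p$ is constant. By
$(\gamma)$ we have $d(x',y')\leq d$, while $x'\|n=x\|n$ and $y'\|n=y\|n$. Here $n$
can be arbitrarily large and the relation $d(\cdot,\cdot)\leq d$ is closed. Hence
$d(x,y)\leq d$.
\end{proof}

\begin{lemma}\label{ccc}
The forcing $\Q(\bar X)$ is ccc.
\end{lemma}

\begin{proof}
Given $\aleph_1$ conditions, we may assume that the sets $u$ form a
$\Delta$-system with root $u^*$, and that the sets $v$ form one with root $v^*$.
We may also assume that the number $n$, the sequence
$\langle\sigma_\xi:\xi\in u^*\rangle$, the set $\{\sigma_\xi:\xi\in u\}$ and the
shadow do not depend on the condition. After discarding countably many
conditions,
\begin{equation}\label{avoid}
(v\setminus v^*)\cap X_\xi\cap X_{\xi'}=\emptyset\quad
\mbox{for distinct }\xi,\xi'\in u^*.
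\end{equation}

Let $p,q$ be two of the remaining conditions. Since their shadows are equal,
$c=c^p\cup c^q$ is a function. Choose $m\geq n$ such that the $x\|m$ for
$x\in v^p\cup v^q$ are distinct, and $m\geq d(x,y)$ for all comparable
$x,y\in v^p\cup v^q$. Extend each $\sigma_\xi$, $\xi\in u^p\cup u^q$, by zeros to
length $m$. Then append $0$ if $\xi\in u^p$ and $1$ otherwise. The resulting data
satisfy $(\alpha)$ and $(\beta)$, and they satisfy $(\delta)$ with respect to
both $p$ and $q$. We have to check $(\gamma)$.

Let $c$ be constant on $\{\xi,\xi'\}\times\{x,y\}$. Since $x,y\in X_\xi$, we have
$d(x,y)\leq m$. If $\xi$ and $\xi'$ had the same old sequence, then their new
sequences split at $m$ and we are done. Assume that the old sequences differ.

If $x\in v^p\setminus v^*$ and $y\in v^q\setminus v^*$, or conversely, then
$\xi,\xi'\in u^p\cap u^q=u^*$, which contradicts (\ref{avoid}). So $x,y$ are both
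in $v^p$ or both in $v^q$, say in $v^p$. Let $\eta,\eta'\in u^p$ have the same
old sequences as $\xi,\xi'$. As $\sh(p)=\sh(q)$, the function $c^p$ is defined
and constant on $\{\eta,\eta'\}\times\{x,y\}$. Hence
$d(x,y)\leq\Delta(\sigma^p_\eta,\sigma^p_{\eta'})$, and this is the place where
the new sequences of $\xi$ and $\xi'$ split.
\end{proof}

Now we choose $\bar X$. Fix an injection $e:\omega_1\times\omega_1\to2^\omega$.
For $0<\alpha<\omega_1$ and $\beta<\omega_1$ let $x_{\alpha,\beta}\in\Gamma$ have
head $e(\alpha,\beta)$ and list $e[\alpha\times\alpha]$. By diagonalization
choose functions $g_\xi:\omega_1\to\omega_1$, $\xi<\omega_2$, any two of which
agree at only countably many places. Let $C_\xi$ be the club of those $\alpha>0$
with $g_\xi[\alpha]\subseteq\alpha$, and put
\[X_\xi=\{x_{\alpha,g_\xi(\alpha)}:\alpha\in C_\xi\}.\]
These sets have countable pairwise intersections. If $\alpha<\alpha'$ are in
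$C_\xi$ then $(\alpha,g_\xi(\alpha))\in\alpha'\times\alpha'$, so the elements of
$X_\xi$ are pairwise comparable. Listed in the order of $\alpha$, they form a
tower.

\begin{theorem}\label{main}
Consider the statement
\begin{quote}
some $\sigma$-compact subgroup of $\R$ is a Whitehead group and has a non-free
subgroup of size $\aleph_2$.
\end{quote}
It follows from $\MA+\cc>\aleph_2$. It is also consistent with
$\MA+\cc=\aleph_2$, relative to the consistency of {\bf ZFC}.
\end{theorem}

\begin{proof}
Suppose that $\MA$ holds and that there is a full filter on $\Q(\bar X)$. By
Lemma~\ref{closure} and Theorem~\ref{W}, each $G_{B_k}$ is Whitehead and is
isomorphic to a $\sigma$-compact subgroup of $\R$. Every element of $H(\chi)$
belongs to some $M\prec H(\chi)$ of size $\aleph_1$ which contains all the
$x_{\alpha,\beta}$. Some $\rho_\xi$ is not in $M$, whereas $X_\xi\subseteq M$ and
$\{\rho_\xi\}\times X_\xi\subseteq\bigcup_kB'_k$. By Lemma~\ref{notfree} some
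$G_{B'_k}$ is not free. It is a subgroup of $G_{B_k}$ of size at most $\aleph_2$
(and so exactly $\aleph_2$, by [Sh2]).

Fullness involves $\aleph_2$ dense sets, so $\MA+\cc>\aleph_2$ gives a full
filter by Lemma~\ref{ccc}. For the second assertion start with {\bf GCH} and
force with $\Q(\bar X)$. This is a ccc forcing of size $\aleph_2$, so
$2^{\aleph_1}=\aleph_2$ remains true. Thus a further ccc forcing gives
$\MA+\cc=\aleph_2$. In the final model the $X_\xi$ are still towers, the set
$\Q(\bar X)$ is unchanged, and the generic filter is still full. So the first
paragraph applies there.
\end{proof}

\section{On the Proper Forcing Axiom}

Under $\PFA$ we cannot meet $\aleph_2$ dense sets, so the reals $\rho$ must be
found one at a time, after the narrow sets have been fixed. We shall find narrow
sets for which a proper forcing adds a suitable new real.

A {\em pattern} is a pair $(\sigma,h)$, where $\sigma\in2^{<\omega}$ and $h$ is a
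finite partial function from $\Gamma$ to $\omega$. Patterns are ordered by
inclusion in both coordinates. Let $\bar B=\langle B_k:k\in\omega\rangle$ be a
sequence of compact subsets of $2^\omega\times\Gamma$ and let
$\bar x=\langle x_\alpha:\alpha<\omega_1\rangle$ be a tower. A nonempty set $S$
of patterns {\em fits} $\bar B$ and $\bar x$ if
\begin{description}
\item[(a)] $S$ is ccc,
\item[(b)] for each $\alpha<\omega_1$, each element of $S$ has extensions
$(\sigma_0,h_0)$ and $(\sigma_1,h_1)$ in $S$ such that $\sigma_0,\sigma_1$ are
incompatible and $x_\alpha\in\dom(h_0)\cap\dom(h_1)$,
\item[(c)] if $(\sigma,h)\in S$ and $h(x)=k$, then $(\rho,x)\in B_k$ for some
$\rho\supseteq\sigma$.
\end{description}
By (b), forcing with such an $S$ adds a new real $\rho$, the union of the first
coordinates. By (b), (c) and the closedness of the $B_k$, this real satisfies
$(\rho,x_\alpha)\in\bigcup_kB_k$ for all $\alpha$.

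\begin{lemma}\label{fit}
Some ccc forcing of size $\aleph_1$ forces that there are a sequence $\bar B$ of
compact narrow sets, a tower $\bar x$, and a set $S$ which fits them.
\end{lemma}

\begin{proof}
In the notation of section 4, let $x_\alpha=x_{1+\alpha,0}$. This is a tower of
pairwise comparable elements. This time put $X_\xi=\{x_\alpha:\alpha<\xi\}$ for
$\xi\leq\omega_1$, and let
\[\Q_0=\Q(\langle X_\xi:\xi<\omega_1\rangle),\qquad
\Q_1=\Q(\langle X_\xi:\xi\leq\omega_1\rangle).\]
Both are ccc by Lemma~\ref{ccc}, and $\Q_0$ is a suborder of $\Q_1$.

\smallskip
\noindent{\sc Claim:} Let $p\in\Q_1$, $\xi\in u^p$, $\xi<\zeta\leq\omega_1$ and
$\zeta\notin u^p$. Then there is $q\geq p$ such that $u^q=u^p\cup\{\zeta\}$,
$\sigma^q_\zeta\supseteq\sigma^p_\xi$, and $c^q(\zeta,x)=c^p(\xi,x)$ whenever the
latter is defined.
\smallskip

Take $m\geq n^p$ with $m\geq d(x,y)$ for all distinct $x,y\in v^p$. Extend the
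old sequences by zeros to length $m+1$. Let $\sigma^q_\zeta$ differ from
$\sigma^q_\xi$ in the last place only, and copy the values of $c^p$ from $\xi$ to
$\zeta$. Clause $(\gamma)$ holds for the pair $\xi,\zeta$ by the choice of $m$.
For another pair $\xi',\zeta$ it follows from the same clause for $\xi',\xi$. The
other clauses are clear, and the claim follows.
\smallskip

Force with $\Q_0$, and let $\rho_\xi$, $c$ and $B_k$ be given by the generic
filter. The $B_k$ are narrow by Lemma~\ref{closure}. Say that $\xi<\omega_1$ {\em
realizes} $(\sigma,h)$ if $\sigma\subseteq\rho_\xi$, $\dom(h)\subseteq X_\xi$ and
$h(x)=c(\xi,x)$ for $x\in\dom(h)$. Let $S$ be the set of realized patterns.
Clearly (c) holds. By the claim and genericity, each element of $S$ is realized
by arbitrarily large $\xi<\omega_1$. Two such indices above $\alpha$ give (b).

For (a), suppose that $p$ forces $\langle\dot s_i:i<\omega_1\rangle$ to be an
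antichain in $S$. Choose $p_i\geq p$, patterns $s_i=(\tau_i,h_i)$ and
$\xi_i\in u^{p_i}$ such that $p_i$ forces $\dot s_i=s_i$,
$\tau_i\subseteq\sigma^{p_i}_{\xi_i}$, and $h_i(x)=c^{p_i}(\xi_i,x)$ for
$x\in\dom(h_i)$. Apply the claim to $p_i$, $\xi_i$ and $\zeta=\omega_1$ to get
$q_i\in\Q_1$. For some $i\neq j$ there is $q\in\Q_1$ above $q_i$ and $q_j$. In
$q$, replace the index $\omega_1$ by a countable $\zeta\notin u^q$ with
$v^q\subseteq X_\zeta$. The result is a condition of $\Q_0$ above $p_i$ and
$p_j$. It forces that $\zeta$ realizes both $s_i$ and $s_j$, and hence that they
are compatible in $S$. This is a contradiction.
\end{proof}

Take the transitive collapse of a countable elementary submodel of $H(\chi)$, and
let $N_0$ be a generic extension of it by its version of the forcing of
Lemma~\ref{fit}. Fix $\bar B,\bar x,S\in N_0$ as in that lemma. From now on
$\bar B$ also denotes the sequence of compact sets with the same codes in the
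universe. Narrowness is a $\Pi^1_1$ property of the code, so these sets are
narrow.

We stretch $N_0$ by generic ultrapowers, as in the proof of [Sh2, 1.2]. The ccc
is secured by the method of Magidor and Malitz [MaMa].

\begin{lemma}\label{diamond}
For any $N_0$ and $\bar B$ as above, $\diamondsuit$ implies that there are a
tower $\bar x^*$ and a set $S^*$ which fits $\bar B$ and $\bar x^*$.
\end{lemma}

\begin{proof}
We build an elementary chain $\langle N_\alpha:\alpha<\omega_1\rangle$ of
countable $\omega$-models, not necessarily well-founded, taking unions at limits.
Reals, elements of $\Gamma$ and patterns of these models are identified with the
actual objects they describe. Let $S_\alpha$ be the set of patterns which belong
to $S$ in $N_\alpha$. There are $\aleph_1$ patterns, so we may fix a
$\diamondsuit$-sequence $\langle A_\alpha:\alpha<\omega_1\rangle$ which guesses
sets of patterns.

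Given $N_\alpha$, consider the countable order of its stationary subsets of
$\omega_1$. Let $U_\alpha$ be a filter on it which meets all dense sets definable
over $N_\alpha$, and countably many further dense sets specified below. Let
$N_{\alpha+1}$ be the ultrapower of $N_\alpha$ by $U_\alpha$, formed with the
functions of $N_\alpha$. By Fodor's lemma in $N_\alpha$, the ultrafilter
$U_\alpha$ is normal for these functions. Hence $N_{\alpha+1}$ is an
$\omega$-model. Moreover the class $\delta_\alpha$ of the identity is a countable
limit ordinal of $N_{\alpha+1}$, and its predecessors are exactly the countable
ordinals of $N_\alpha$.

The further dense sets ensure that
\begin{quote}
$(*)$ if $\beta\leq\alpha$ and $A_\beta$ is a predense subset of $S_\alpha$, then
$A_\beta$ is predense in $S_{\alpha+1}$.
\end{quote}
Fix such a $\beta$, and take in $N_\alpha$ a function $F:\omega_1\to S$ and a
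stationary set $E$. Working in $N_\alpha$, put
\[E_t=\{\gamma\in E:F(\gamma)\mbox{ is compatible with }t\}\qquad(t\in S).\]
There is $s\in S$ such that $E_{s'}$ is stationary for all $s'\geq s$. Otherwise
some maximal antichain would consist of elements $t$ with $E_t$ nonstationary,
and these countably many sets would cover $E$. Outside $N_\alpha$, choose
$t\in A_\beta$ compatible with $s$ in $S_\alpha$. Then $E_t$ is stationary in
$N_\alpha$, and if $E_t\in U_\alpha$ then the class of $F$ is compatible with $t$
in $S_{\alpha+1}$. So one dense set for each pair $(\beta,F)$ suffices for $(*)$.

Put $S^*=\bigcup_\alpha S_\alpha$, and let $A$ be a maximal antichain of $S^*$.
For club many $\alpha$ the set $A\cap S_\alpha$ is predense in $S_\alpha$. For
one of these $\alpha$ it equals $A_\alpha$. By $(*)$ and induction, $A_\alpha$ is
predense in $S^*$. Hence $A=A_\alpha$ is countable, and (a) holds.

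Let $x^*_\alpha$ be the term of $\bar x$ with index $\delta_\alpha$, computed in
$N_{\alpha+1}$. By elementarity these elements are distinct, and
\[\ell(x^*_\alpha)=\bigcup\{\ell(x_\gamma):\gamma\mbox{ is a countable ordinal of }
N_\alpha\}.\]
The chain of models is increasing and continuous, so $\bar x^*$ is a tower.
Clauses (b) and (c) follow by elementarity, since $\omega$-models are correct
about membership in a coded closed set.
\end{proof}

We use $\PFA$ in the following standard form (see the proof of [Wo, Theorem
2.53]). If $\p$ is proper and its power set is in $H(\chi)$, then every element
of $H(\chi)$ belongs to some $M\prec H(\chi)$ with
$\omega_1\cup\{\p\}\subseteq M$ for which there is a filter $g\subseteq\p$
meeting $D\cap M$ for every dense $D\in M$.

\begin{theorem}
$\PFA$ implies that some $\sigma$-compact subgroup of $\R$ is a Whitehead group
which is not free.
\end{theorem}

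\begin{proof}
Fix $N_0$ and $\bar B$ as above. Since $\PFA$ implies $\MA$, Theorem~\ref{W}
applies to every $G_{B_k}$. So it is enough to verify the hypothesis of
Lemma~\ref{notfree}.

The $\sigma$-closed collapse of $\cc$ to $\aleph_1$ adds no reals and forces
$\diamondsuit$. Let $\p$ be this collapse followed by the ccc forcing $S^*$ of
Lemma~\ref{diamond}. Then $\p$ is proper. There are names $\dot\rho$,
$\dot x_\alpha$ and $\dot k_\alpha$ such that $\p$ forces the following:
$\dot\rho$ is a new real, $\langle\dot x_\alpha:\alpha<\omega_1\rangle$ is a
tower whose terms lie in the ground model, and
$(\dot\rho,\dot x_\alpha)\in B_{\dot k_\alpha}$ for all $\alpha$.

Take $M$ and $g$ as above, where $M$ contains a prescribed element of $H(\chi)$
and the sequence of these names. Conditions in $g\cap M$ decide each
$\dot\rho\rest n$, each $\dot x_\alpha$ and each $\dot k_\alpha$. This gives a
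real $\rho$, elements $x_\alpha\in M$ and numbers $k_\alpha$. For every real
$y\in M$, densely many conditions decide an initial segment of $\dot\rho$ to be
different from that of $y$. So $\rho\notin M$.

Every basic neighbourhood of $(\rho,x_\alpha)$ is forced by some condition in $g$
to meet $B_{k_\alpha}$, and therefore does meet it. Hence
$(\rho,x_\alpha)\in B_{k_\alpha}$. Since $g$ is a filter, the $x_\alpha$ are
distinct and their lists increase. Finally, for limit $\delta$ and $i\geq1$, some
condition in $g$ forces $\dot x_\delta(i)\in\ell(\dot x_\alpha)$ for a specific
$\alpha<\delta$. Thus $\langle x_\alpha:\alpha<\omega_1\rangle$ is a tower, as
required.
\end{proof}

\noindent{\sc Remark:} In section 2 the group $\Z$ can be replaced by any
countable group $A$. So our examples satisfy $\operatorname{Ext}(G,A)=0$ for all
countable $A$.

\medskip
When $\cc=\aleph_2$, both of our proofs of non-freeness use more than Martin's
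Axiom. We do not know whether this is necessary.

\begin{problem}
Is $\MA+\cc=\aleph_2$ consistent with the statement that every Borel Whitehead
group is free?
\end{problem}

\bigskip
\noindent{\sc References}
\medskip

[Ba] J.~Baumgartner, {\em Almost-disjoint sets, the dense set problem and the
partition calculus}, Annals of Mathematical Logic 9 (1976).

[EM] P.~Eklof, A.~Mekler, {\em Almost Free Modules}, North-Holland, 1990.

[JRS] H.~Judah, A.~Ros\l anowski, S.~Shelah, {\em Examples for Souslin forcing},
Fundamenta Mathematicae 144 (1994), 23--42.

[Ke] A.~Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

[MaMa] M.~Magidor, J.~Malitz, {\em Compact extensions of $L(Q)$ (part 1a)},
Annals of Mathematical Logic 11 (1977).

[Sh1] S.~Shelah, {\em Infinite abelian groups, Whitehead problem and some
constructions}, Israel Journal of Mathematics 18 (1974), 243--256.

[Sh2] S.~Shelah, {\em Borel Whitehead groups}, Mathematica Japonica 50 (1999);
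arXiv:math/9809198.

[Sh3] S.~Shelah, {\em Polish algebras, shy from freedom}, Israel Journal of
Mathematics 181 (2011); arXiv:math/0212250.

[Sh4] S.~Shelah, {\em Borel sets with large squares}, Fundamenta Mathematicae 159
(1999); arXiv:math/9802134.

[Wo] W.~H.~Woodin, {\em The Axiom of Determinacy, Forcing Axioms, and the
Nonstationary Ideal}, de Gruyter, 1999.

\end{document}
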